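\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf Strong convergence of unbounded 2D vorticities by comparison with smooth functions}\\[2em]

{\bf Abstract:} We give a short proof of the theorem of Nussenzveig Lopes, Seis and Wiedemann that, in the inviscid limit of the forced Navier--Stokes equations on the two-dimensional torus, vorticities in $L^p$, $1<p<\infty$, converge strongly and uniformly in time. The viscous vorticities are compared with one smooth function that almost solves the limiting transport equation. This function is obtained from the maximum principle and the fact that closed subspaces are weakly closed. Neither renormalized solutions nor flows of rough vector fields enter the argument, and the renormalization property of the limit comes out as a consequence.
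\end{flushleft}

\section{Introduction}

Consider an incompressible fluid of viscosity $\nu>0$ on the torus $\T^2$, over a finite time interval $[0,T]$. Its vorticity $\omega^\nu$ and velocity $u^\nu$ obey the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu+g^\nu,
\qquad u^\nu=K\omega^\nu,\qquad \omega^\nu(0)=\omega_0^\nu,
\end{equation}
where $K=-\nabla^\perp(-\Delta)^{-1}$ is the Biot--Savart operator. We fix $p\in(1,\infty)$ and abbreviate $L^q((0,T);L^p(\T^2))$ by $L^q_tL^p_x$, $C([0,T];L^p(\T^2))$ by $C_tL^p_x$, and so on. The data $\omega_0^\nu\in L^p_x$ and $g^\nu\in L^1_tL^p_x$ have zero spatial mean. By the Calder\'on--Zygmund and Sobolev inequalities,
\begin{equation}\label{CZ}
\|Kf\|_{L^2_x}\lesssim\|Kf\|_{W^{1,p}_x}\lesssim\|f\|_{L^p_x}.
\end{equation}

The initial velocity $K\omega_0^\nu$ and the body force $Kg^\nu$ thus lie in $L^2_x$ and $L^1_tL^2_x$, and the classical theory at fixed viscosity applies \cite{Ladyzhenskaya,Temam}. It states that, for data in these two spaces, the velocity equation has a unique weak solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$. This solution belongs to $C_tL^2_x\cap L^2_tH^1_x$, depends continuously on the data in that space, and is smooth if the data are smooth. By $\omega^\nu$ we mean its curl. This is also the mild solution considered in \cite{NSW}: there, $|\omega^\nu|^{p/2}\in L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^4_tL^4_x$, so that the velocity is in the uniqueness class.

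Suppose now that
\begin{equation}\label{data}
\omega_0^\nu\to\omega_0\quad\mbox{in }L^p_x,\qquad g^\nu\to g\quad\mbox{in }L^1_tL^p_x
\end{equation}
as $\nu\to0$. The vorticities then remain bounded in $L^\infty_tL^p_x$ (see Lemma \ref{L1}), and we fix any sequence $\nu_k\to0$ along which
\begin{equation}\label{weak}
\omega^{\nu_k}\rightharpoonup\omega\quad\mbox{weakly* in }L^\infty_tL^p_x.
\end{equation}
The equations expected for the limit are the Euler equations
\begin{equation}\label{Euler}
\partial_t\omega+u\cdot\nabla\omega=g,\qquad u=K\omega,\qquad\omega(0)=\omega_0.
\end{equation}
For $p<4/3$ the product $u\omega$ need not be integrable. Following DiPerna and Lions \cite{DL}, one says that $\omega\in C_tL^p_x$ with $\omega(0)=\omega_0$ is a \emph{renormalized} solution of \eqref{Euler} if
\begin{equation}\label{ren}
\partial_t\beta(\omega)+\nabla\cdot(u\beta(\omega))=\beta'(\omega)g
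\end{equation}
in the sense of distributions whenever $\beta\in C^1(\R)$ and $\beta,\beta'$ are bounded.

The purpose of this note is to give a simple proof of the following result of Nussenzveig Lopes, Seis and Wiedemann \cite[Theorem 1]{NSW}.

\begin{theorem}\label{T1}
Let $1<p<\infty$ and assume \eqref{data} and \eqref{weak}. Then
\[
\omega^{\nu_k}\to\omega\quad\mbox{strongly in }C_tL^p_x,
\]
and $\omega$ is a renormalized solution of \eqref{Euler}.
\end{theorem}

For bounded vorticity, strong convergence is due to Constantin, Drivas and Elgindi \cite{CDE}; another proof in that class was found by Ars\'enio and Houamed \cite{AH}. The proofs we know for general $p$ proceed in two stages. First, the weak limit is shown to be renormalized, which for $p<2$ is a theorem of Crippa and Spirito \cite{CS} based on the duality theory of \cite{DL}. Second, this information is used to improve the convergence. Without forcing, the second stage is brief: one combines convergence of the $L^p$ norms with an Arzel\`a--Ascoli argument, as indicated in \cite[Remark 2]{CDE}. To allow for forcing, \cite{NSW} introduces two auxiliary linear problems, proves a stability theorem for them by compactness, uniqueness and convergence of norms, and uses that differences of renormalized solutions are renormalized. Ciampa, Crippa and Spirito \cite{CCS} independently treated the unforced problem, both by convergence of norms and by a quantitative comparison of stochastic and regular Lagrangian flows. See also \cite{BCC} for the linear equation and \cite{Demmel} for domains with Navier boundary conditions.

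Our proof needs neither stage. We show that there is a \emph{smooth} function $\phi$ which solves the linear transport problem with velocity $u$ up to an error $\delta$ in the data. Being smooth and independent of $k$, this function also solves the $k$-th viscous problem up to an error $\delta+o(1)$. The elementary $L^p$ estimate then places $\omega^{\nu_k}$ within distance $\delta+o(1)$ of $\phi$, so the sequence is Cauchy in $C_tL^p_x$. The forcing term, the small exponents and the uniformity in time require no separate treatment. Apart from \eqref{CZ} and the theory at fixed viscosity, we use only the Hahn--Banach theorem, the Aubin--Lions lemma and linear equations with smooth coefficients.

The ingredients have a history. That stability and consistency on a dense set imply convergence is the principle behind the theorems of Lax and Richtmyer \cite{LR} and Trotter \cite{Trotter}. The existence of $\phi$, stated in Proposition \ref{P1} below, is for $\nu=0$ the Hahn--Banach dual of the uniqueness theorem of \cite{DL}. The work closest to it is that of Bouchut and Crippa \cite{BC}, who showed that uniqueness, renormalization and approximability by smooth functions are equivalent for transport equations. Test functions transported by a regularized field also underlie the recent uniqueness theorem of Huysmans \cite{Huysmans}. We prove the proposition directly. The commutator that appears is a variant of the one in \cite{DL}, but we need only its boundedness and weak convergence, since Mazur's convexity argument does the rest. Our contribution is to combine these ideas into a direct proof of Theorem \ref{T1}.

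The argument gives no rate of convergence. Like that of \cite{NSW}, it does not cover $p=1$, where \eqref{CZ} fails; for that case, without forcing, we refer to \cite{CCS}.

\section{Proof}

We call a function smooth if it belongs to $C^\infty([0,T]\times\T^2)$, and we write $Q=(0,T)\times\T^2$ and
\[
\Lop_{u,\nu}\,\phi=\partial_t\phi+u\cdot\nabla\phi-\nu\Delta\phi.
\]
We begin with the linear statement. The case that matters is $\nu=0$. Positive $\nu$ costs nothing extra and will show that each $\omega^\nu$ is continuous in time.

\begin{prop}\label{P1}
Let $\nu\ge0$, let $u\in L^p_tW^{1,p}_x$ be divergence-free, and let $\theta_0\in L^p_x$ and $g\in L^1_tL^p_x$. For every $\delta>0$ there is a smooth function $\phi$ such that
\begin{equation}\label{approx}
\|\theta_0-\phi(0)\|_{L^p_x}+\|g-\Lop_{u,\nu}\,\phi\|_{L^1_tL^p_x}\le\delta.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Weak approximation suffices.} By density, we may assume that $\theta_0$ and $g$ are smooth. The pairs $(\phi(0),\Lop_{u,\nu}\,\phi)$ with $\phi$ smooth form a linear subspace of $L^p(\T^2)\times L^p(Q)$. By the Hahn--Banach theorem, its weak closure equals its norm closure. Since $L^p(Q)$ embeds in $L^1_tL^p_x$, it is enough to find smooth functions $\phi_\eps$ such that, as $\eps\to0$,
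\begin{equation}\label{goal}
\phi_\eps(0)\rightharpoonup\theta_0\quad\mbox{in }L^p(\T^2),\qquad
\Lop_{u,\nu}\,\phi_\eps\rightharpoonup g\quad\mbox{in }L^p(Q).
\end{equation}

\medskip

\emph{Step 2. Construction.} Mollifying $u$ in space and time, choose a smooth divergence-free field $v_\eps$ with $\|u-v_\eps\|_{L^p(Q)}\le\eps$. Let $\theta_\eps$ be the smooth solution of
\[
\Lop_{v_\eps,\nu}\,\theta_\eps=g,\qquad\theta_\eps(0)=\theta_0.
\]
The maximum principle gives $|\theta_\eps|\le M:=\|\theta_0\|_{L^\infty}+T\|g\|_{L^\infty}$. Let $\rho\in C_c^\infty(\R^2)$ be nonnegative, of unit mass and supported in the unit ball, let $\rho_\eps(z)=\eps^{-2}\rho(z/\eps)$, and set $\phi_\eps=\rho_\eps*\theta_\eps$, with convolution in space only. Then
\[
\phi_\eps(0)=\rho_\eps*\theta_0,\qquad \Lop_{u,\nu}\,\phi_\eps=\rho_\eps*g+r_\eps,
\]
where, because $u$ and $v_\eps$ are divergence-free,
\[
r_\eps=u\cdot\nabla\phi_\eps-\rho_\eps*\nabla\cdot(v_\eps\theta_\eps)=\nabla\cdot R_\eps,
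\qquad R_\eps=u\phi_\eps-\rho_\eps*(v_\eps\theta_\eps).
\]
Thus \eqref{goal} will follow once we show that $r_\eps\rightharpoonup0$ in $L^p(Q)$.

\medskip

\emph{Step 3. The error tends to zero weakly.} With
\[
D_z(t,x)=\bigl(u(t,x)-v_\eps(t,x-z)\bigr)\,\theta_\eps(t,x-z),
\]
we have
\[
r_\eps=\int_{\R^2}D_z\cdot\nabla\rho_\eps(z)\,\dd z,\qquad
R_\eps=\int_{\R^2}D_z\,\rho_\eps(z)\,\dd z.
\]
For $|z|\le\eps$,
\[
\|D_z\|_{L^p(Q)}\le M\bigl(|z|\,\|\nabla u\|_{L^p(Q)}+\|u-v_\eps\|_{L^p(Q)}\bigr)\le A\eps,
\]
where $A=M(\|\nabla u\|_{L^p(Q)}+1)$. Minkowski's inequality yields
\[
\|r_\eps\|_{L^p(Q)}\le A\|\nabla\rho\|_{L^1},\qquad\|R_\eps\|_{L^p(Q)}\le A\eps.
\]
So $r_\eps=\nabla\cdot R_\eps$ is bounded in $L^p(Q)$ and tends to zero in the sense of distributions. As $p>1$, it tends to zero weakly in $L^p(Q)$.
\end{proof}

We return to the Navier--Stokes equations. The next lemma is the usual $L^p$ estimate, applied to $\omega^\nu-\phi$ in place of $\omega^\nu$.

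\begin{lemma}\label{L1}
For every $\nu>0$, every smooth $\phi$ and every $t\in[0,T]$,
\begin{equation}\label{stab}
\|\omega^\nu(t)-\phi(t)\|_{L^p_x}\le\|\omega_0^\nu-\phi(0)\|_{L^p_x}+\|g^\nu-\Lop_{u^\nu,\nu}\,\phi\|_{L^1_tL^p_x}.
\end{equation}
Moreover, $\omega^\nu\in C_tL^p_x$.
\end{lemma}

\begin{proof}
If the data are smooth, then $w=\omega^\nu-\phi$ is a smooth solution of $\Lop_{u^\nu,\nu}\,w=h$, where $h=g^\nu-\Lop_{u^\nu,\nu}\,\phi$. For $\kappa>0$, the function $B(s)=(s^2+\kappa^2)^{p/2}$ is convex and satisfies $|B'|\le pB^{1-1/p}$. Multiplying the equation by $B'(w)$ and integrating gives
\[
\frac{\dd}{\dd t}\int_{\T^2}B(w)\,\dd x\le\int_{\T^2}B'(w)h\,\dd x
\le p\Bigl(\int_{\T^2}B(w)\,\dd x\Bigr)^{1-1/p}\|h\|_{L^p_x}.
\]
Hence $\frac{\dd}{\dd t}(\int B(w)\,\dd x)^{1/p}\le\|h\|_{L^p_x}$. Integrating in time and letting $\kappa\to0$, we obtain \eqref{stab}.

In general, keep $\nu$ fixed and approximate the data in $L^p_x\times L^1_tL^p_x$ by smooth data of zero mean. By \eqref{CZ} and continuous dependence, the corresponding velocities converge to $u^\nu$ in $C_tL^2_x\cap L^2_tH^1_x$, and in particular in $L^1_tL^p_x$. The right-hand side of \eqref{stab} therefore converges. At each time the vorticities converge in the sense of distributions, and the left-hand side is lower semicontinuous under this convergence. This proves \eqref{stab}.

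Taking $\phi=0$ and using \eqref{CZ}, we find $u^\nu\in L^\infty_tW^{1,p}_x$. Proposition \ref{P1} thus applies to $u^\nu,\omega_0^\nu,g^\nu$. Together with \eqref{stab}, it shows that $\omega^\nu$ is a limit of smooth functions in $L^p_x$, uniformly in time, so that $\omega^\nu\in C_tL^p_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We write $\omega^k,u^k,\omega_0^k,g^k$ for the quantities with viscosity $\nu_k$, and $u=K\omega\in L^\infty_tW^{1,p}_x$.

\medskip

\emph{Step 1. Convergence of the velocities.} This step is standard. By \eqref{weak} and \eqref{CZ}, the sequence $u^k$ is bounded in $L^\infty_tW^{1,p}_x$ and in $L^\infty_tL^2_x$, and converges to $u$ in the sense of distributions. With $\mathbb P$ denoting the Leray projection,
\[
\partial_tu^k=-\mathbb P\,\nabla\cdot(u^k\otimes u^k)+\nu_k\Delta u^k+Kg^k
\]
is bounded in $L^1_tH^{-3}_x$, since $L^1_x\subset H^{-2}_x$. By the Aubin--Lions lemma \cite[Corollary 4]{Simon}, a sequence bounded in $L^1_tW^{1,p}_x$ whose time derivatives are bounded in $L^1_tH^{-3}_x$ is precompact in $L^1_tL^p_x$. Hence
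\begin{equation}\label{vel}
u^k\to u\quad\mbox{in }L^1_tL^p_x.
\end{equation}

\medskip

\emph{Step 2. Convergence of the vorticities.} Fix $\delta>0$, and let $\phi$ be given by Proposition \ref{P1} for the velocity $u$, the data $\omega_0,g$ and $\nu=0$. Since
\[
\Lop_{u^k,\nu_k}\,\phi=\Lop_{u,0}\,\phi+(u^k-u)\cdot\nabla\phi-\nu_k\Delta\phi,
\]
Lemma \ref{L1} and \eqref{approx} give
\begin{align*}
\|\omega^k-\phi\|_{C_tL^p_x}\le\delta&+\|\omega_0^k-\omega_0\|_{L^p_x}+\|g^k-g\|_{L^1_tL^p_x}\\
&+\|\nabla\phi\|_{L^\infty(Q)}\|u^k-u\|_{L^1_tL^p_x}+\nu_k\|\Delta\phi\|_{L^1_tL^p_x}.
\end{align*}
By \eqref{data} and \eqref{vel}, the right-hand side tends to $\delta$. The triangle inequality then shows that
\[
\limsup_{j,k\to\infty}\|\omega^j-\omega^k\|_{C_tL^p_x}\le2\delta.
\]
As $\delta$ is arbitrary, $\omega^k$ converges in $C_tL^p_x$. By \eqref{weak} its limit is $\omega$, and by \eqref{data} we have $\omega(0)=\omega_0$.

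\medskip

\emph{Step 3. The limit is renormalized.} Let $\phi_n$ be the function of Step 2 for $\delta=1/n$. Then $\|\omega-\phi_n\|_{C_tL^p_x}\le1/n$ and $\Lop_{u,0}\,\phi_n\to g$ in $L^1(Q)$. For $\beta$ as in \eqref{ren}, the classical chain rule gives
\[
\partial_t\beta(\phi_n)+\nabla\cdot(u\beta(\phi_n))=\beta'(\phi_n)\,\Lop_{u,0}\,\phi_n.
\]
The functions $\beta(\phi_n)$ and $\beta'(\phi_n)$ are uniformly bounded and converge in measure to $\beta(\omega)$ and $\beta'(\omega)$. Dominated convergence yields \eqref{ren}.
\end{proof}

\end{document}
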